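\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vq}{\vec{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A Short Proof of the Regularity of\\ Conformal Target Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract : }{\it We give a short proof of Rivi\`ere's theorem that a weakly conformal
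target harmonic $W^{1,2}$ map from a closed Riemann surface into a closed sub-manifold of $\R^m$
is a smooth harmonic map. The weak harmonic map equation is obtained directly, by averaging
admissible test functions over concentric discs. Neither Allard's theorem nor any study of a
singular set is needed. An example shows that the conformality assumption cannot be dropped.}

\medskip

\noindent{\bf Math. Class. 58E20, 49Q05, 53A10, 49Q20}

\section{Introduction}

The viscosity method introduced by Rivi\`ere in \cite{Ri1} constructs min-max minimal surfaces as
limits of critical points of the area penalized by a small multiple of a curvature energy. The limit
is a weakly conformal $W^{1,2}$ map with an integer multiplicity. At first it is only known to be
critical for deformations of the target, localized to sub-domains of the surface. Its smoothness was
proved in \cite{Ri2} for a constant multiplicity, and by Pigati and Rivi\`ere \cite{PR1} for a general
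one, with the constant case as an ingredient. The multiplicity produced by the method is in fact one
\cite{PR2}, and Gaia and Li \cite{GL} have recently carried the ideas of \cite{Ri2} over to surfaces of
constant mean curvature. The present paper gives a short proof of the theorem of \cite{Ri2}.

Throughout, $(\Sigma,h)$ is a closed Riemann surface with a compatible metric and $N^n\subset\R^m$
is a smooth compact sub-manifold without boundary. Its second fundamental form $A$ is taken with
the sign for which the harmonic map equation reads, in conformal charts,
\be
\label{harm}
-\Delta\vP=A(\vP)(\nabla\vP,\nabla\vP):=\sum_{i=1}^2A(\vP)(\p_{x_i}\vP,\p_{x_i}\vP)\quad.
\ee
A map $\vP\in W^{1,2}(\Sigma,N^n)$ is {\it weakly conformal} if, in these charts, $\p_{x_1}\vP$ and
$\p_{x_2}\vP$ are almost everywhere orthogonal and of equal length. We recall two definitions from \cite{Ri2}.

\begin{Dfi}
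\label{df-ae}
Consider the smooth functions $f$ on $\Sigma$ having $0$ as a regular value. We say that
{\bf almost every smooth domain} has a given property if, for each such $f$, the domain $\{f>t\}$
has it for almost every $t$ in some neighborhood of $0$.\hfill $\Box$
\end{Dfi}

\begin{Dfi}
\label{df-th}
We call $\vP\in W^{1,2}(\Sigma,N^n)$ {\bf target harmonic} if almost every smooth domain $\Om$ has
the following property: the trace of $\vP$ on $\p\Om$ is continuous, and
\be
\label{target}
\int_\Om\Big[\big\langle d(F(\vP)),d\vP\big\rangle_h-F(\vP)\cdot A(\vP)(d\vP,d\vP)_h\Big]\ dvol_h=0
\ee
whenever $F\in C^\infty(\R^m,\R^m)$ vanishes in a neighborhood of $\vP(\p\Om)$.\hfill $\Box$
\end{Dfi}

We shall use (\ref{target}) for only two kinds of domains. The first is $\Sigma$ itself, which
corresponds to $f\equiv1$ and puts no restriction on $F$.\footnote{This case is explicit in
\cite[Definition 2.1]{PR1}. It also follows from the case $\p\Om\ne\emptyset$. Adding (\ref{target}) for a
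disc $D_r$ and for its complement gives (\ref{target}) on $\Sigma$ for all $F$ vanishing near
$\vP(\p D_r)$. If the center $0$ is a Lebesgue point, then
$\int_{D_{2\delta}}(|\nabla\vP|+\delta^{-1}|\vP-\vP(0)|)=o(\delta)$, so $r\in(\delta,2\delta)$ can be
chosen with $\vP(\p D_r)$ in an arbitrarily small ball around $\vP(0)$. Unless $\vP$ is constant, two
centers thus give two disjoint curves, and a partition of unity splits any $F$ into two pieces, each
vanishing near one of them.} The second consists of the discs of a conformal chart with a given
center and almost every radius, which correspond to functions $f$ equal to $r_0-|x|$ near the circle $|x|=r_0$.

\begin{Th}[Rivi\`ere \cite{Ri2}]
\label{th-main}
If $\vP\in W^{1,2}(\Sigma,N^n)$ is weakly conformal and target harmonic, then it is a smooth solution
of (\ref{harm}).\hfill $\Box$
\end{Th}

The proof in \cite{Ri2}, the only one we know of, has two parts. Allard's theorem \cite{All} and a
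covering number argument first show that $\vP$ is a smooth immersion on an open set carrying all the
energy. Then (\ref{target}) is tested with functions that cut off the curve $\vP(\p\Om)$ at a scale
$\ep\to0$, and the limiting boundary term is identified. This requires separate arguments for the
regular set, for the singular set and for the other sheets meeting the curve. The resulting formula is
finally integrated over a family of domains.

We borrow from \cite{Ri2} the cut-off functions and the integration over domains, but we
{\it integrate first and let $\ep\to0$ afterwards}. A single cut-off typically has Dirichlet energy of
order $1/\ep$. The new observation is that their average over concentric discs is bounded in $W^{1,2}$.
Weak compactness then gives the equation, and no boundary term ever has to be identified. The bound
comes from the monotonicity formula, reproved in section~\ref{sec-bound}, through an estimate of the
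classical length-area type. Quadratic area growth is put to a related use in Rajala's work on
uniformization \cite{Raj}.

Apart from textbook properties of Sobolev functions \cite[Chapter 4]{EG}, we quote a single result,
in the last line of the proof and exactly as \cite{Ri2} does. This is H\'elein's theorem
\cite[Section 4.1]{Hel}: {\it a $W^{1,2}$ map from an open subset of $\R^2$ into $N^n$ which solves
(\ref{harm}) in the sense of distributions is smooth.}

The question whether theorem~\ref{th-main} holds without conformality is raised in \cite{Ri2}. The
appendix, which is independent of the rest of the paper, answers it in the negative.

\section{The energy bound.}
\label{sec-bound}

The following lemma is the usual monotonicity computation for stationary varifolds
\cite[\S 17]{Sim}, written in terms of $\vP$. We denote by $B^m_s(\vp)$ the open balls of $\R^m$.

\begin{Lm}
\label{lm-bound}
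Under the assumptions of theorem~\ref{th-main} there is a constant $\La$ such that
\be
\label{bound}
\int_{\vP^{-1}(B^m_s(\vp))}|d\vP|_h^2\ dvol_h\le\La\,s^2
\qquad\mbox{for all }\vp\in\R^m\mbox{ and }s>0\quad.
\ee
\hfill $\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-bound}.}
Since $N^n$ is compact, $|A(\vP)(d\vP,d\vP)_h|\le a\,|d\vP|_h^2$ for some constant $a$. Take a smooth
non-increasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$, and put
\[
\rho:=|\vP-\vp|\quad,\qquad I(s):=\int_\Sigma\chi(\rho/s)\,|d\vP|_h^2\ dvol_h\quad,\qquad
F(\vq):=\chi(|\vq-\vp|/s)\,(\vq-\vp)\quad.
\]
Weak conformality gives $|(\vP-\vp)\cdot d\vP|_h^2\le\frac12\,\rho^2\,|d\vP|_h^2$. As $\chi'\le0$, we get
\begin{align*}
\big\langle d(F(\vP)),d\vP\big\rangle_h
&=\chi(\rho/s)\,|d\vP|_h^2+\frac{\chi'(\rho/s)}{s\,\rho}\,|(\vP-\vp)\cdot d\vP|_h^2\\
&\ge\Big[\chi(\rho/s)+\frac{\rho}{2s}\,\chi'(\rho/s)\Big]\,|d\vP|_h^2\quad.
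\end{align*}
Moreover $|F(\vP)|\le2s\,\chi(\rho/s)$. Hence (\ref{target}) with $\Om=\Sigma$ yields
\[
I(s)-\frac s2\,I'(s)\le2\,a\,s\,I(s)\quad,
\]
which says that $e^{4as}s^{-2}I(s)$ is non-decreasing. Let $\La:=e^{4a}\int_\Sigma|d\vP|_h^2\,dvol_h$.
For $s\le1$ the left-hand side of (\ref{bound}) is at most $I(s)\le e^{4a}\,I(1)\,s^2\le\La\,s^2$. For
$s\ge1$ the bound is trivial.\hfill $\Box$

\section{From Target Harmonic to Harmonic}

\subsection{The averaged test functions.}

Let $D_r:=\{x\in\R^2\,;\,|x|<r\}$, and let $|\cdot|$ also denote Lebesgue measure. In this subsection
$\vP$ is any map in $W^{1,2}(D_2,\R^m)$ satisfying (\ref{bound}) on $D_2$ for the flat metric. No
equation is assumed. The letter $C$ stands for constants independent of $\ep$, $r$ and $\vp$.

We fix a Borel representative of $\vP$ such that, for almost every $r\in(1,2)$, its restriction to
$\p D_r$ is the trace and is absolutely continuous, with speed at most $|\nabla\vP|$. The remaining
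radii are discarded, and we set $\Gamma_r:=\vP(\p D_r)$.\footnote{The function
$\dist(\vp,\Gamma_r)=\inf_{t\in\mathbb Q}|\vp-\vP(re^{it})|$ is jointly Borel in $(r,\vp)$. This gives the
measurability needed in all the applications of Fubini's theorem below.}

Let $\kappa_\ep=\ep^{-m}\kappa(\cdot/\ep)\ge0$ be a standard mollifier supported in $B^m_\ep(0)$, and let
$\eta_{\ep,r}$ be its convolution with the characteristic function of $\{\dist(\cdot,\Gamma_r)>2\ep\}$.
This is a smooth function from $\R^m$ to $[0,1]$, with $|\nabla\eta_{\ep,r}|\le C/\ep$ and
\be
\label{cutoff}
\eta_{\ep,r}=0\ \mbox{ on }\{\dist(\cdot,\Gamma_r)<\ep\}\quad,\qquad
\eta_{\ep,r}=1\ \mbox{ on }\{\dist(\cdot,\Gamma_r)>3\ep\}\quad.
\ee
The trace of $\eta_{\ep,r}(\vP)$ on $\p D_r$ is zero. Therefore
\[
v_{\ep,r}:={\mathbf 1}_{D_r}\,\eta_{\ep,r}(\vP)\in W^{1,2}_0(D_2)\quad,\qquad
\nabla v_{\ep,r}={\mathbf 1}_{D_r}\,\nabla\big(\eta_{\ep,r}(\vP)\big)\quad.
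\]
We compare the average of these functions with that of the characteristic functions of the discs:
\[
\varphi_\ep:=\int_1^2v_{\ep,r}\ dr\quad,\qquad
\varphi:=\int_1^2{\mathbf 1}_{D_r}\ dr=\min\{1,(2-|x|)^+\}\quad.
\]
Clearly $0\le\varphi_\ep\le1$. Since $|\nabla v_{\ep,r}|\le C\ep^{-1}|\nabla\vP|$, Fubini's theorem shows that
$\varphi_\ep\in W^{1,2}(D_2)$ and $\nabla\varphi_\ep=\int_1^2\nabla v_{\ep,r}\,dr$. This subsection is devoted to
the following statement.

\begin{Lm}
\label{lm-approx}
Along some sequence $\ep_k\to0$, the functions $\varphi_{\ep_k}$ converge weakly in $W^{1,2}(D_2)$ and almost
everywhere to a function $\psi$ such that
\[
\psi=\varphi\quad\mbox{ and }\quad\nabla\psi=\nabla\varphi\qquad\mbox{a.e. on }\{\nabla\vP\ne0\}\quad.
\]
\hfill $\Box$
\end{Lm}

Its proof rests on one estimate, which says that few of the curves $\Gamma_r$ pass close to a typical
point of the image. Define
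\[
\ell_\ep(\vp):=\big|\{r\in(1,2)\ ;\ \dist(\vp,\Gamma_r)\le3\ep\}\big|\quad.
\]

\begin{Lm}
\label{lm-radii}
For every $\ep>0$,
\be
\label{key}
\int_{D_2}\ell_\ep(\vP)^2\,|\nabla\vP|^2\ dx\le C\,\ep^2\quad.
\ee
\hfill $\Box$
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-radii}.}
Let $U(\vp):=\{y\in D_2\ ;\ |\vP(y)-\vp|<4\ep\}$, and suppose that $\dist(\vp,\Gamma_r)\le3\ep$. Either
$U(\vp)$ contains the whole circle $\p D_r$, whose length exceeds $1$, or it contains an arc of this circle
along which $|\vP-\vp|$ goes from at most $3\ep$ to $4\ep$. In both cases
\[
1\le\int_{\p D_r\cap U(\vp)}\big(1+\ep^{-1}|\nabla\vP|\big)\ dl\quad.
\]
We integrate over these radii, and then use the Cauchy--Schwarz inequality and (\ref{bound}):
\[
\ell_\ep(\vp)^2\le\Big(\int_{U(\vp)}\big(1+\ep^{-1}|\nabla\vP|\big)\ dy\Big)^2
\le2\,|U(\vp)|\,\big(|D_2|+16\,\La\big)=C\,|U(\vp)|\quad.
\]
Now $y\in U(\vP(x))$ if and only if $x\in U(\vP(y))$. Fubini's theorem and a second use of (\ref{bound}) give
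\[
\int_{D_2}|U(\vP(x))|\ |\nabla\vP(x)|^2\ dx=\int_{D_2}\Big(\int_{U(\vP(y))}|\nabla\vP(x)|^2\ dx\Big)\,dy
\le16\,\La\,|D_2|\,\ep^2\quad.
\]
The last two inequalities prove (\ref{key}).\hfill $\Box$

\medskip

\noindent{\bf Proof of lemma~\ref{lm-approx}.}
By (\ref{cutoff}), at a point $x$ only the radii with $\dist(\vP(x),\Gamma_r)\le3\ep$ contribute to
$\varphi-\varphi_\ep$ or to $\nabla\varphi_\ep$. Hence, almost everywhere,
\[
|\varphi-\varphi_\ep|\le\ell_\ep(\vP)\quad,\qquad|\nabla\varphi_\ep|\le C\,\ep^{-1}\,\ell_\ep(\vP)\,|\nabla\vP|\quad,
\]
and (\ref{key}) gives
\[
\int_{D_2}|\varphi-\varphi_\ep|^2\,|\nabla\vP|^2\ dx\le C\,\ep^2\quad,\qquad
\int_{D_2}|\nabla\varphi_\ep|^2\ dx\le C\quad.
\]
By the second bound and Rellich's theorem, a sequence $\varphi_{\ep_k}$ with $\ep_k\to0$ converges weakly in
$W^{1,2}(D_2)$ and almost everywhere to some $\psi$. By the first bound and Fatou's lemma, $\psi=\varphi$
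almost everywhere on $\{\nabla\vP\ne0\}$. Finally, the gradient of the Sobolev function $\psi-\varphi$
vanishes almost everywhere on $\{\psi-\varphi=0\}$.\hfill $\Box$

\subsection{Proof of theorem~\ref{th-main}.}

We work in a conformal chart, identified with an open set $O\subset\R^2$. The integrals in (\ref{target}) and
(\ref{bound}) are conformally invariant, so we may use the flat metric. For $v\in W^{1,2}\cap L^\infty$ with
compact support in $O$, let
\[
T(v):=\int_O\Big[\nabla v\cdot\nabla\vP-v\ A(\vP)(\nabla\vP,\nabla\vP)\Big]\ dx\ \in\R^m\quad.
\]
We have to show that $T$ vanishes on $C^\infty_0(O)$.

Suppose first that $\overline{D_2}\subset O$. By lemma~\ref{lm-bound} the previous subsection applies. The
functions constructed there lie in $W^{1,2}_0(D_2)$, and we extend them by zero. For almost every
$r\in(1,2)$, identity (\ref{target}) with $\Om=D_r$ and $F=\eta_{\ep,r}\,\vec e$, for all constant vectors
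$\vec e\in\R^m$, says exactly that $T(v_{\ep,r})=0$. Integrating in $r$ we get $T(\varphi_\ep)=0$.

We now let $\ep=\ep_k\to0$ as in lemma~\ref{lm-approx}. Weak convergence in the first term of $T$ and
dominated convergence in the second give $T(\psi)=0$. The integrand of $T$ vanishes wherever
$\nabla\vP=0$, so the same lemma gives
\[
T(\varphi)=T(\psi)=0\quad.
\]

Translations and dilations of the chart are again conformal charts. Hence, with
$\varphi^\delta:=\varphi(\cdot/\delta)/(\delta^2\int\varphi)$, we have $T(\varphi^\delta(\cdot-b))=0$ whenever
$b+\overline{D_{2\delta}}\subset O$. For $\xi\in C^\infty_0(O)$ and $\delta$ small, it follows that
\[
T(\xi*\varphi^\delta)=\int_O\xi(b)\ T\big(\varphi^\delta(\cdot-b)\big)\ db=0\quad.
\]
As $\delta\to0$, $\xi*\varphi^\delta$ converges to $\xi$ in $C^1$, and so $T(\xi)=0$. Thus $\vP$ solves
(\ref{harm}) in the sense of distributions, and it is smooth by H\'elein's theorem.\hfill $\Box$

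\begin{Rm}
{\rm The conformality of $\vP$ and the closedness of $\Sigma$ were used only to obtain (\ref{bound}), a bound
on which \cite{Ri2} also relies. On any Riemann surface, a map which satisfies (\ref{bound}) locally in the
domain, and (\ref{target}) on almost every disc with any given center, is therefore smooth and harmonic.}
\hfill $\Box$
\end{Rm}

\appendix
\section{Appendix}

\begin{Prop}
\label{prop-example}
Let $\Sigma$ be the flat torus $\R^2/(2\pi\Z)^2$ and let $N^1=S^1\subset\R^2$. The smooth map
\[
\vP:=(\cos u,\sin u)\quad,\qquad u(x_1,x_2):=x_1+\sin x_2\quad,
\]
satisfies (\ref{target}) on every smooth domain, but it is not harmonic.\hfill $\Box$
\end{Prop}

\noindent{\bf Proof of proposition~\ref{prop-example}.}
Here $A(\vP)(\nabla\vP,\nabla\vP)=|\nabla u|^2\,\vP$, so (\ref{harm}) is equivalent to $\Delta u=0$. This fails,
since $\Delta u=-\sin x_2$.

Let $\Om$ be a smooth domain and let $F$ vanish near $\vP(\p\Om)$. We identify $S^1$ with $\R/2\pi\Z$ and put
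$g(t):=F(\cos t,\sin t)\cdot(-\sin t,\cos t)$. The integrand of (\ref{target}) is then
\[
g'(u)\,|\nabla u|^2=g'(u)\,(1+\cos^2x_2)\quad.
\]
It vanishes outside the sets $\vP^{-1}(J)$, where $J$ runs over the connected components of
$S^1\setminus\vP(\p\Om)$. The map $(x_1,x_2)\mapsto(u,x_2)$ is an area preserving diffeomorphism of the torus
which sends $\vP^{-1}(J)$ onto $J\times(\R/2\pi\Z)$. In particular $\vP^{-1}(J)$ is connected. As it does not
meet $\p\Om$, it is either contained in $\Om$ or disjoint from it. The integral over $\vP^{-1}(J)$ equals
$3\pi\int_Jg'(t)\,dt$, and this is zero because either $J=S^1$ or $g$ vanishes at both ends of $J$. Summing
over the components with $\vP^{-1}(J)\subset\Om$ gives (\ref{target}).\hfill $\Box$

\medskip

For this map and $\vp\in S^1$, the left-hand side of (\ref{bound}) is of order $s$, rather than $s^2$, as $s\to0$.

\end{document}
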